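\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathbf F}
\newcommand{\DD}{\mathsf D}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
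\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Integrality of limits of minimizing sequences]{Integrality of limits of minimizing sequences for anisotropic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in a good class of integral varifolds, the limit of every minimizing sequence for an anisotropic energy is integral away from the boundary. No bound on the first variations is assumed. The integrand need only be continuous, and the atomic condition is replaced by a strictly weaker condition on linear projections. This condition is necessary and sufficient for the rectifiability of all limits on their sets of positive density. Its non-strict form is necessary and sufficient for the limit energy of every integral minimizing sequence to be carried by an integral varifold.
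\end{abstract}

\maketitle

\section{Introduction}

In \cite{DR}, De Rosa studies the anisotropic Plateau problem in \emph{good classes} of $d$-rectifiable varifolds, that is, classes in which Lipschitz deformations can be used as competitors. His work brings multiplicities into the direct approach developed for sets in \cite{DGM,DDG16,DDG20}. Its main result, \cite[Theorem 2.5]{DR}, concerns $C^1$ integrands satisfying the atomic condition of \cite{DDG18}. The limit of a minimizing sequence is shown to be rectifiable if the densities are bounded from below. It is shown to be integral if the sequence is integral \emph{and its anisotropic first variations are locally equibounded}.

Nothing in the minimization provides the last hypothesis, and \cite{DR} asks whether it can always be arranged by changing the sequence. Much more is now known about varifolds with bounded first variation. The rectifiability theorem of \cite{DDG18} holds on the set of positive upper density \cite{ADHR}. For autonomous integrands satisfying the atomic condition, De Philippis and Pigati \cite{DP} reduced the compactness of integral varifolds to a Michael--Simon inequality. After the results of \cite{DP} and of Firester and Tsiamis \cite{FT}, this inequality was proved for all such integrands by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}. These compactness theorems need the same bound on the first variations, so they do not apply to a general minimizing sequence. Continuous integrands have been treated in the problem for sets \cite{Alm,FK,DK,Lab}, where multiplicities are not counted.

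This paper removes the bound on the first variations and determines what has to be asked of the integrand. We show in Theorem \ref{main} that the multiplicities of the limit lie in the closed additive semigroup generated by those of the sequence. In particular integral sequences have integral limits, and these limits minimize the energy under Lipschitz deformations. The integrand is only continuous and satisfies the \emph{projection condition} of Definition \ref{d:P}, which is strictly weaker than the atomic condition even for analytic integrands. Theorem \ref{converse} shows that the hypotheses on the integrand in Theorem \ref{main} are necessary in the autonomous case. Finally, the question of \cite{DR}, as stated there, has a negative answer. The answer becomes positive once a single varifold is added to the class, see Proposition \ref{question}.

The idea behind integrality is the following. After a blow-up, the sequence concentrates on a plane $S$, and its projection on $S$ has an integer multiplicity $\theta_k$. A Lipschitz deformation can stretch a tiny neighbourhood of a point $a\in S$ over a whole disc, which then has multiplicity close to $\theta_k(a)$. The Lipschitz constant is not controlled, but the error is small on average in $a$. By minimality, $\theta_k$ is therefore asymptotically bounded from below by the normalized limit energy. For suitable projections, the projection condition gives a matching upper bound on the mean of $\theta_k$. Hence $\theta_k$ is almost constant in $L^1$, and the constant must be an integer.

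Several tools are adapted from earlier work. Averaging over the centre of a radial projection, or over the position of a grid, comes from the proofs of the deformation theorem \cite{Fed,Wh}. The iteration giving the density bound follows \cite{DS,DR}. Deducing rectifiability from minimality through the Besicovitch--Federer theorem goes back to Almgren \cite{Alm}, see also \cite{FK}. Averages of Jacobians of projections serve as calibrations for unoriented surfaces in \cite{BI12}. Our converse is modelled on the construction of oriented chains with prescribed Gaussian image by Burago and Ivanov \cite{BI04} and by De Rosa, Lei and Young \cite{DLY}. It also uses the tiling argument of De Rosa and Kolasi\'nski \cite{DK}, whose proof that the atomic condition implies Almgren's ellipticity suggested Proposition \ref{ACP}.

\section{Notation and main result}

Throughout, $1\le d\le n$ are integers, $\N=\{0,1,2,\dots\}$, $B_{x,r}$ is an open ball in $\R^n$ and $B_r=B_{0,r}$. We mostly keep the notation of \cite{DR} and refer to \cite{Fed,Sim} for background.

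\subsection{Measures and rectifiable sets}
The lower density, upper density and density of a Radon measure $\mu$ are denoted by $\Theta^d_*(x,\mu)$, $\Theta^{d*}(x,\mu)$ and $\Theta^d(x,\mu)$. They are normalized by the volume $\omega_d$ of the unit ball of $\R^d$. If $\Theta^{d*}(\cdot,\mu)\ge t$ on a Borel set $A$, then \cite[Theorem 2.56]{AFP}
\begin{equation}\label{comp}
t\,\HH^d(A)\le\mu(A).
\end{equation}
The Besicovitch--Federer theorem \cite[3.3.13]{Fed} states that a purely $d$-unrectifiable Borel set of finite $\HH^d$ measure has $\HH^d$-null orthogonal projection on almost every $d$-plane.

\subsection{Varifolds and integrands}
Let $G=G(n,d)$ be the Grassmannian of unoriented $d$-planes, and $G(A)=A\times G$. A varifold is a Radon measure $V$ on $G(\R^n)$. Its weight is $\|V\|$, its densities are those of $\|V\|$, and $\conc(V)=\{\Theta^d_*(\cdot,V)>0\}$. It is rectifiable if $V=\theta\HH^d\res M\otimes\delta_{T_xM}$ with $M$ rectifiable and $\theta\in L^1(\HH^d\res M)$, and integral if moreover $\theta\in\N$ a.e. Push-forwards of rectifiable varifolds by Lipschitz maps add the multiplicities of all preimages.

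For $T\in G$, let $\xi_T$ be either unit simple $d$-vector spanning $T$. For a linear map $L$ put $J_TL=|{\wedge_d}L\,\xi_T|$. An \emph{integrand} is a continuous function
\[
F:G(\R^n)\to[\lambda,\Lambda],\qquad 0<\lambda\le\Lambda<\infty.
\]
It is \emph{autonomous} if it does not depend on $x$. We extend it to simple $d$-vectors by $F(x,t\xi_T)=|t|F(x,T)$, and we set
\[
\FF(V,A)=\int_{G(A)}F\,dV,\qquad \FF(V)=\FF(V,\R^n).
\]
With $F^\varphi(x,T)=F(\varphi(x),{\wedge_d}D\varphi(x)\,\xi_T)$ we have $\FF(\varphi_\#V)=\int F^\varphi dV$. This holds when $\varphi$ is $C^1$, and also, with the tangential differential, when $\varphi$ is Lipschitz and $V$ is rectifiable.

If $F$ is $C^1$, define the matrix $B_F(x,T)$ by $B_F(x,T):M=\frac{d}{dt}\big|_{t=0}F(x,{\wedge_d}(\Id+tM)\xi_T)$. The \emph{atomic condition} at $x$ asks that, for each probability measure $\mu$ on $G$, the kernel of $\int B_F(x,T)\,d\mu(T)$ have dimension at most $n-d$, with equality only if $\mu$ is a Dirac mass.

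For $S\in G$, let $\Pi(S)$ be the set of all linear projections of $\R^n$ onto $S$, orthogonal or not. Let $\MM_S$ be the set of finite positive measures $\sigma$ on $G$ such that
\[
\int J_Tp\,d\sigma(T)\ge1\qquad\text{for every }p\in\Pi(S).
\]
The simple $d$-covectors $\alpha$ with $\alpha(\xi_S)=1$ are exactly the pull-backs of the volume form of $S$ by these projections. Hence $\sigma\in\MM_S$ if and only if
\begin{equation}\label{covector}
\int|\alpha(\xi_T)|\,d\sigma(T)\ge|\alpha(\xi_S)|\qquad\text{for every simple $d$-covector }\alpha .
\end{equation}
The set $\MM_S$ is weakly closed and contains $\delta_S$. As $F\ge\lambda$, the functional $\sigma\mapsto\int F(x,T)\,d\sigma(T)$ has a minimum on it.

\begin{definition}\label{d:P}
$F$ satisfies the \emph{weak projection condition} (wP) at $x$ if, for every $S\in G$, the measure $\delta_S$ minimizes $\int F(x,T)\,d\sigma(T)$ on $\MM_S$. It satisfies the \emph{projection condition} (P) at $x$ if, for every $S$, it is the only minimizer.
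\end{definition}

\begin{remark}\label{r:P}
The orthogonal projection shows that $F\equiv1$ satisfies (P). By \eqref{covector} and a linear change of variables, so does the area integrand of any scalar product. If $F_1$ satisfies (wP) and $F_2$ satisfies (P), then $F_1+F_2$ satisfies (P). The atomic condition implies (P), but not conversely, see Proposition \ref{ACP} and Section \ref{s:two}.
\end{remark}

\subsection{Competitors}
Fix a closed set $H\subseteq\R^n$ and put $U=\R^n\setminus H$. For an open ball $B$, consider the diffeomorphisms of $\R^n$ which are smoothly isotopic to the identity through diffeomorphisms fixing every point outside $B$. We denote by $\DD(B)$ the set of Lipschitz maps which are uniform limits of such diffeomorphisms.

\begin{definition}[{\cite[Definition 2.3]{DR}}]\label{d:good}
A nonempty family $\PP$ of rectifiable varifolds is a \emph{good class} if every $V\in\PP$ has the following two properties.
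\begin{itemize}
\item $\conc(V)\cap U$ is relatively closed in $U$.
\item For every $x\in U$, a.e.\ $r<\dist(x,H)$ and every $\varphi\in\DD(B_{x,r})$,
\[
\inf\{\FF(V'):V'\in\PP,\ V'=V\text{ on }G(\R^n\setminus\overline{B_{x,r}})\}\le\FF(\varphi_\#V).
\]
\end{itemize}
\end{definition}

Let $m_0=\inf_\PP\FF$. A sequence $(V_j)\subseteq\PP$ is \emph{minimizing} if $\FF(V_j)\to m_0$. Its masses are bounded, so a subsequence converges.

\subsection{The main result}

\begin{theorem}\label{main}
Let $F$ be an integrand, and let $(V_j)$ be a minimizing sequence in a good class, converging to a varifold $V$. Let $\Sigma\subseteq[0,\infty)$ be a closed set, containing $0$ and stable under addition, such that $\Theta^d(x,V_j)\in\Sigma$ for $\|V_j\|$-a.e.\ $x\in U$ and all $j$. Set
\[
K=\{x\in U:\Theta^{d*}(x,V)>0\},\qquad\delta=\inf(\Sigma\setminus\{0\}).
\]
\begin{itemize}
\item[(a)] $K$ is $d$-rectifiable and $\|V\|\res K\ll\HH^d$.
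\item[(b)] If $\delta>0$, then $\|V\|(B_{x,r})\ge c\,\delta r^d$ for all $x\in\spt\|V\|$ and $0<r<\dist(x,H)$, where $c=c(n,d,\lambda,\Lambda)>0$. In particular $K=U\cap\spt\|V\|$.
\end{itemize}
Suppose further that $F$ satisfies \textup{(wP)} at every point of $U$.
\begin{itemize}
\item[(c)] There is a rectifiable varifold $W=q\HH^d\res K\otimes\delta_{T_xK}$, with $q\in\Sigma$ a.e., such that $\FF(W,A)=\FF(V,A)$ for every Borel set $A\subseteq K$.
\item[(d)] If $F$ satisfies \textup{(P)} at every point of $U$, then $V\res G(K)=W$.
\item[(e)] If $\delta>0$, then $\conc(W)\cap U=K$, $\FF(W)\le m_0$, and $\FF(W)\le\FF(\varphi_\#W)$ for every ball $B\subset\subset U$ and every $\varphi\in\DD(B)$.
\end{itemize}
\end{theorem}

The choice $\Sigma=\{0\}\cup[\delta,\infty)$ recovers \cite[Theorem 2.5(d)]{DR}, and shows that the limit keeps the same lower bound $\delta$ almost everywhere. The choice $\Sigma=\N$ gives \cite[Theorem 2.5(e)]{DR} without its hypothesis on the first variations:

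\begin{corollary}\label{cor}
Let $F$ satisfy \textup{(P)} in $U$; for instance, let $F$ be $C^1$ and satisfy the atomic condition. If a minimizing sequence in a good class is integral in $U$ and converges to $V$, then $V\res G(U)$ is integral.
\end{corollary}

When $\delta=0$, the limit need not be carried by $K$. For example, let $d<n$, $F\equiv1$ and $H=\partial[0,1]^d\times\R^{n-d}$. Let $V_j$ consist of the cubes $[0,1]^d\times\{0\}+(i/j)e_n$, $1\le i\le j$, each with multiplicity $1/j$. Then $\{V_j\}_j$ is a good class and $K=\emptyset$.

The assumptions on $F$ in (c) and (d) cannot be weakened.

\begin{theorem}\label{converse}
Let $F$ be an autonomous integrand.
\begin{itemize}
\item[(i)] If \textup{(P)} fails, there is a minimizing sequence in a good class whose limit $V$ is carried by $K$ and is not rectifiable.
\item[(ii)] If \textup{(wP)} fails, this happens in a good class of integral varifolds. Moreover one can arrange that no integral varifold $W$ satisfies $\FF(W,\cdot)=\FF(V,\cdot)$ on $K$.
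\end{itemize}
\end{theorem}

Thus, for autonomous integrands, the validity of (c) in all good classes is equivalent to (wP), and that of the conclusion of (d) is equivalent to (P). We do not characterize the integrands for which the conclusion of Corollary \ref{cor} holds. That property lies between (P) and (wP), and it coincides with neither.

\begin{proposition}\label{border}
Among the autonomous integrands satisfying \textup{(wP)} but not \textup{(P)}, there is one on $G(2,1)$ for which the conclusion of Corollary \ref{cor} fails, and one on $G(6,3)$ for which it always holds.
\end{proposition}

The last statement concerns the Open Question in \cite[Section 2.4]{DR}.

\begin{proposition}\label{question}
For $F\equiv1$ and every $d<n$, there is a good class of integral varifolds none of which has locally bounded first variation in $U$. On the other hand, if $F$ is $C^1$ and satisfies \textup{(wP)} in $U$, every good class of integral varifolds can be enlarged by one integral varifold $W$ to a good class in which $W$ is a minimizer, and $W$ is $\FF$-stationary in $U$.
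\end{proposition}

The counterexample uses that Definition \ref{d:good} does not require the deformed varifolds themselves to belong to the class.

\section{Preliminary results}

The class $\DD(B)$ is closed under composition, and it contains every Lipschitz map which is a uniform limit of its elements. Let $\varphi$ be smooth, with $\varphi-\Id$ compactly supported in $B$. If $(1-t)\Id+t\varphi$ is a diffeomorphism for all $t\in[0,1)$, then $\varphi\in\DD(B)$. This is the case if
\begin{equation}\label{monotone}
\langle D\varphi(x)v,v\rangle\ge0\qquad\text{for all }x,v\in\R^n .
\end{equation}
By mollification, \eqref{monotone} is also sufficient for $C^1$ maps.

A rectifiable varifold $Z$ is called \emph{$\e$-minimal} for $F$ in $B$ if
\begin{equation}\label{emin}
\int(F^\varphi-F)\,dZ\ge-\e
\end{equation}
for all $\varphi\in\DD(B)$. The following is the only property of good classes needed for Theorem \ref{main}.

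\begin{lemma}\label{almost}
Let $V_j$ and $V$ be as in Theorem \ref{main}, let $\e_j=\FF(V_j)-m_0$, and let $B\subset\subset U$ be a ball. Then $V_j$ is $\e_j$-minimal in $B$, and $V$ satisfies \eqref{emin} with $\e=0$ for all smooth $\varphi\in\DD(B)$.
\end{lemma}

\begin{proof}
Definition \ref{d:good}, used in a slightly larger ball, gives $m_0\le\FF(\varphi_\#V_j)$. For smooth $\varphi$ the function $F^\varphi-F$ is continuous with compact support, so \eqref{emin} passes to the limit.
\end{proof}

The next estimate takes the place of a deformation theorem. Fix any orthonormal coordinates. For $I\subseteq\{1,\dots,n\}$ with $|I|=d$, let $\pi_I$ be the projection on the corresponding coordinate plane.

\begin{theorem}\label{grid}
There are $\kappa\in(0,1)$ and $C$, depending only on $n,d,\lambda,\Lambda$, with the following property. Let $Z$ be a varifold satisfying \eqref{emin} for all smooth $\varphi\in\DD(B)$. Let $\chi\in C_c^\infty(B;[0,1])$, let $\Omega=\{\chi>0\}$, and let $h>0$ satisfy $\sqrt n\,h\|\nabla\chi\|_\infty\le\kappa$. Denote by $g_I$ the density of the absolutely continuous part of $\|(\pi_I)_\#(Z\res G(\Omega))\|$, and set $M=\sum_I\int g_I\,d\HH^d$. Then
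\begin{equation}\label{gridest}
\|Z\|(\Omega)\le C\big(\e+\|Z\|(\{0<\chi<1\})+M\big).
\end{equation}
If all $g_I$ take values in $\{0\}\cup[\delta,\infty)$ a.e.\ and $2M<\delta h^d$, the term $M$ can be omitted.
\end{theorem}

\begin{proof}
Take $\gamma\in C_c^\infty(-1,1)$, nonnegative and with integral one. For $0<\rho<h/2$ set
\[
\gamma_\rho(t)=\frac h\rho\sum_{k\in\Z}\gamma\Big(\frac{t-kh}{\rho}\Big),\qquad u(t)=\int_0^t(\gamma_\rho-1).
\]
Both functions are $h$-periodic, $\gamma_\rho$ has mean one, and $|u|\le h$. For $a\in[0,h)^n$ let
\[
\varphi_a(x)=x+(1-\kappa)\chi(x)u_a(x),\qquad u_a(x)=\big(u(x_i-a_i)\big)_{i=1}^n .
\]
Then $D\varphi_a=(1-\kappa)\chi\diag(\gamma_\rho(x_i-a_i))+R$, where
\[
R=(1-(1-\kappa)\chi)\Id+(1-\kappa)u_a\otimes\nabla\chi .
\]
Since $|u_a||\nabla\chi|\le\kappa$, the symmetric part of $R$ is nonnegative and $\|R\|\le1-\chi+2\kappa$. So $\varphi_a\in\DD(B)$ by \eqref{monotone}. Put $\gamma_I=\prod_{i\in I}\gamma_\rho(x_i-a_i)$, with $\gamma_\emptyset=1$. Expanding the minors of $D\varphi_a$ gives
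\[
J_TD\varphi_a\le\sum_{|I|=d}\gamma_I\,J_T\pi_I+C_0(1-\chi+\kappa)\sum_{|I|<d}\gamma_I,\qquad C_0=C_0(n).
\]
Outside $\Omega$ we have $F^{\varphi_a}=F$. Hence \eqref{emin} yields
\begin{equation}\label{grid1}
\lambda\|Z\|(\Omega)\le\e+\Lambda X_\rho(a)+C_0\Lambda\sum_{|I|<d}\int_\Omega(1-\chi+\kappa)\gamma_I\,d\|Z\|,
\end{equation}
where $X_\rho(a)=\sum_{|I|=d}\int_{G(\Omega)}\gamma_IJ_T\pi_I\,dZ$. By Lebesgue's differentiation theorem, for a.e.\ $a$,
\[
\lim_{\rho\to0}X_\rho(a)=X(a):=h^d\sum_{|I|=d}\sum_{k\in\Z^d}g_I(\pi_Ia+hk).
\]
The mean of $X$ on $[0,h)^n$ is $M$, so $X\le2M$ on at least half of this cube. By Egorov's theorem there is a set $A$, of measure at least $h^n/4$, on which $X\le 2M$ and $X_\rho\to X$ uniformly along a sequence $\rho\to0$. For fixed $x$, each $\gamma_I$ has average at most $4$ over $a\in A$. Averaging \eqref{grid1} over $A$ and letting $\rho\to0$, we get
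\[
\lambda\|Z\|(\Omega)\le\e+\Lambda\|X\|_{L^\infty(A)}+2^{n+2}C_0\Lambda\big(\|Z\|(\{0<\chi<1\})+\kappa\|Z\|(\Omega)\big).
\]
For small $\kappa$ the last term is absorbed, which proves \eqref{gridest}. Under the additional assumption, $X\in\{0\}\cup[\delta h^d,\infty)$ a.e., so $X=0$ a.e.\ on $A$.
\end{proof}

\begin{proposition}\label{ACP}
If $F$ is $C^1$ and satisfies the atomic condition at $x$, then it satisfies \textup{(P)} at $x$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a minimizer on $\MM_S$. Let $M$ be a matrix vanishing on $S$, and $L_t=\Id+tM$ with $|t|$ small. Let $\sigma_t$ be the image of $J_TL_t\,d\sigma(T)$ under $T\mapsto L_tT$. Since $p\circ L_t\in\Pi(S)$ for every $p\in\Pi(S)$, we have $\sigma_t\in\MM_S$. Therefore
\[
0=\frac d{dt}\Big|_{t=0}\int F(x,T)\,d\sigma_t(T)=\Big(\int B_F(x,T)\,d\sigma(T)\Big):M .
\]
Taking $M=v\otimes w$ with $w\in S^\perp$, we find that the kernel of $\int B_F\,d\sigma$ contains $S^\perp$. By the atomic condition, $\sigma=b\,\delta_T$ for some $b$ and $T$. If $T\ne S$, some $p\in\Pi(S)$ annihilates a nonzero vector of $T$, which contradicts $\sigma\in\MM_S$. So $T=S$ and $b\ge1$, and $b=1$ by minimality.
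\end{proof}

We also recall two classical results, which are needed only in Sections \ref{s:converse} and \ref{s:examples}. The first is the Federer--Fleming closure theorem and the second is Allard's strong constancy lemma.

\begin{theorem}[{\cite[Theorem 27.3]{Sim}}]\label{closure}
In an open subset of $\R^n$, a weak limit of integer rectifiable cycles with locally equibounded masses is integer rectifiable.
\end{theorem}

\begin{lemma}[{\cite[1.(4)]{All}}]\label{constancy}
Let $B'\subset\R^d$ be a ball, and let $w_k\ge0$ be bounded in $L^1(B')$. Suppose that
\[
\sup\Big\{\int w_k\dive\zeta:\ \zeta\in C_c^\infty(B';\R^d),\ |D\zeta|\le1\Big\}\to0;
\]
equivalently, $Dw_k$ is the divergence of a matrix-valued measure whose mass tends to zero. Then $w_k-c_k\to0$ in $L^1_{\rm loc}(B')$ for suitable constants $c_k$.
\end{lemma}

\section{An integrality theorem}

We now study almost minimal varifolds which concentrate on a plane $S$. Write $B^S_r=S\cap\overline{B_r}$. Given $p\in\Pi(S)$, we use the coordinates $y=px\in S$ and $z=x-px\in\ker p$. For a rectifiable varifold $Z$, let $\theta^p_Z$ be the multiplicity of $p_\#(Z\res G(\{|z|\le1\}))$, regarded as a function on $S$.

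We need a map which flattens a thin cylinder. Fix a smooth nonincreasing function $\beta$ with $\beta=1$ on $(-\infty,0]$ and $\beta=0$ on $[1,\infty)$. For $R\in\{1,2\}$ and $0<s<1/4$ set
\begin{gather*}
\eta(z)=\beta\Big(\frac{|z|-s}s\Big),\qquad
\Phi_{R,s}(y,z)=\Big(y,\ z-\beta\Big(\frac{|y|-R}{s}\Big)\eta(z)z\Big),\\
E_{R,s}=\{|y|\le R,\ |z|\le s\},\qquad E'_{R,s}=\{|y|\le R+s,\ |z|\le2s\}.
\end{gather*}
Then $\Phi_{R,s}=p$ on $E_{R,s}$, $\Phi_{R,s}=\Id$ outside $E'_{R,s}$, and $\Lip\Phi_{R,s}\le C(p)$ independently of $s$. For $t\in[0,1)$, the map $(1-t)\Id+t\Phi_{R,s}$ is a radial diffeomorphism on every fibre of $p$. Hence $\Phi_{R,s}\in\DD(B_{R+4s})$.

\begin{theorem}\label{integrality}
Let $F_k$ be integrands with values in $[\lambda,\Lambda]$, converging uniformly on $G(B_3)$ to an autonomous integrand $F_0$. Let $Z_k$ be rectifiable and $\e_k$-minimal for $F_k$ in $B_3$, where $\e_k\to0$. Suppose that $Z_k\rightharpoonup\HH^d\res S\otimes\sigma$ with $\sigma\neq0$, and set
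\[
q=\frac1{F_0(S)}\int F_0\,d\sigma,\qquad q_p=\int J_Tp\,d\sigma(T)\quad\text{for }p\in\Pi(S).
\]
Then, for every $p\in\Pi(S)$,
\begin{equation}\label{L1}
\lim_{k\to\infty}\int_{B_1^S}|\theta^p_{Z_k}-q|\,d\HH^d=\omega_d(q_p-q).
\end{equation}
If $F_0$ satisfies \textup{(wP)}, then $q=\inf_pq_p$ and $\sigma/q$ minimizes the integral of $F_0$ on $\MM_S$. If in addition the multiplicities of $Z_k$ in $B_3$ lie in a set $\Sigma$ as in Theorem \ref{main}, then $q\in\Sigma$.
\end{theorem}

\begin{proof}
Fix $p$ and $s$. Write $\theta_k=\theta^p_{Z_k}$, $E=E_{2,s}$ and $E'=E'_{2,s}$.

\emph{Step 1: the deformation.} For $a\in B_1^S$, let $N_a(y)$ be the positively $1$-homogeneous function of $y-a$ which equals $1$ when $|y|=2$. It is $1$-Lipschitz, it is smooth away from $a$, and $N_a(y)\ge|y-a|/3$. For $0<\rho<1$ define $g:S\to S$ by
\[
g(y)=a+\frac{y-a}{\max\{N_a(y),\rho\}}\quad\text{if }|y|\le2,\qquad g(y)=y\quad\text{otherwise}.
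\]
This map dilates $A_{a,\rho}=a+\rho(B_2^S-a)$ onto $B_2^S$ and sends the rest of $B^S_2$ into the boundary sphere. On $B_2^S$ we therefore have
\begin{equation}\label{Dg}
|Dg|\le C|y-a|^{-1},\qquad\det Dg=\rho^{-d}\,\mathbf 1_{A_{a,\rho}} .
\end{equation}
Let $\Psi(y,z)=(y+\eta(z)(g(y)-y),z)$. To see that $\Psi\in\DD(B_3)$, write $g(y)=a+(y-a)f(N_a)/N_a$. The function $f$ is a uniform limit of smooth functions which have positive derivative, are linear near $0$ and equal the identity on $[1,\infty)$. Such functions form a convex set containing the identity, and each of them, used in place of $f$, makes $g$ and $\Psi$ diffeomorphisms. Hence $\Psi$ and $\varphi=\Phi_{2,s}\circ\Psi$ belong to $\DD(B_3)$.

\emph{Step 2: the energy of the competitor.} Outside $E'$ we have $\varphi=\Id$. We split $E'$ into three parts. Two Lipschitz maps which agree on a set have the same tangential differential $\|Z_k\|$-a.e.\ on it, so the interfaces cause no difficulty.

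On $E$ we have $\varphi=g\circ p$. By \eqref{Dg} and the area formula,
\[
\int_{G(E)}F_k^\varphi\,dZ_k\le b_k\,\rho^{-d}\int_{A_{a,\rho}}\theta_k\,d\HH^d,\qquad b_k=\sup_{B_3}F_k(\cdot,S)\to F_0(S).
\]
On $E'\cap\{|y|>2\}$ we have $\varphi=\Phi_{2,s}$, so $F^\varphi_k\le C(p)\Lambda$. On the remaining part $E''=\{|y|\le2,\ s<|z|\le2s\}$ we have $|D\varphi-\eta\,Dg\circ p|\le C(p,s)$. Expanding minors and using \eqref{Dg}, we find there
\[
F_k^\varphi\le C(p,s)\Lambda\big(|y-a|^{1-d}+\rho^{-d}\mathbf 1_{\{|y-a|\le3\rho\}}\big).
\]
Let $e_{k,\rho}(a)$ be the integral of the right-hand side with respect to $\|Z_k\|\res E''$. By Fubini's theorem, uniformly in $\rho$,
\[
\int_{B_1^S}e_{k,\rho}(a)\,d\HH^d(a)\le C(p,s)\Lambda\|Z_k\|(E'')\to0\qquad\text{as }k\to\infty .
\]

\emph{Step 3: the comparison.} We apply \eqref{emin} and let $\rho\to0$ along a sequence, with $k$ fixed. At every Lebesgue point $a\in B_1^S$ of $\theta_k$ we obtain
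\[
\int_{G(E)}F_k\,dZ_k\le\e_k+2^d\omega_db_k\,\theta_k(a)+C(p)\Lambda\|Z_k\|(E'\cap\{|y|\ge2\})+e_k(a),
\]
where $e_k=\liminf_\rho e_{k,\rho}$. By Fatou's lemma, $e_k\to0$ in $L^1(B_1^S)$. The left-hand side tends to $2^d\omega_dF_0(S)\,q$, and the upper limit of $\|Z_k\|(E'\cap\{|y|\ge2\})$ is at most $C\sigma(G)s$. Hence $\limsup_k\int_{B^S_1}(q-\theta_k)_+\le C's$, with $C'$ independent of $s$. As $\theta_k$ does not depend on $s$, this upper limit is zero. On the other hand, $\int_{B_1^S}\theta_k\to\omega_dq_p$ by the area formula and varifold convergence. Since $|\theta_k-q|=(\theta_k-q)+2(q-\theta_k)_+$, we get \eqref{L1}.

\emph{Step 4: conclusion.} By \eqref{L1}, $q_*=\inf_pq_p\ge q>0$, and $\sigma/q_*\in\MM_S$ by definition. Condition (wP) gives $q/q_*\ge1$. So $q=q_*$, and $\sigma/q$ is a minimizer. Finally, for a.e.\ $y\in B_1^S$, the number $\theta_k(y)$ is a convergent sum of multiplicities of $Z_k$, so it lies in $\Sigma$. Then \eqref{L1} gives $\dist(q,\Sigma)\le q_p-q$ for every $p$, that is, $q\in\Sigma$.
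\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Rectifiability of the limiting measure}
We prove (a). Let $E\subset U$ be compact and purely unrectifiable, with $\HH^d(E)<\infty$. This includes the case $\HH^d(E)=0$. By the Besicovitch--Federer theorem, there are orthonormal coordinates in which $\HH^d(\pi_IE)=0$ for all $I$. We apply Theorem \ref{grid} to $V$ in a ball $B\subset\subset U$, with $\e=0$. The part of $V$ over $E$ has singular projections, so $M\le\binom nd\|V\|(B\setminus E)$. Letting the sets $\{\chi=1\}$ exhaust $B$, we obtain
\[
\|V\|(B)\le C\|V\|(B\setminus E)\qquad\text{for every ball }B\subset\subset U .
\]
Thus $E$ has no point of $\|V\|$-density one, and $\|V\|(E)=0$ by Besicovitch's differentiation theorem. By inner regularity the same holds for Borel sets $E$. In particular $\|V\|\res U\ll\HH^d$.

By \eqref{comp}, each set $\{x\in U:\Theta^{d*}(x,V)\ge t\}$, $t>0$, has finite $\HH^d$ measure. Its purely unrectifiable part is $\|V\|$-null, and hence $\HH^d$-null by \eqref{comp} again. So $K$ is rectifiable.

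\subsection{Lower density estimates}
We prove (b). Let $x\in U\cap\spt\|V\|$. For $0<r<\dist(x,H)$ put $m(r)=\|V\|(\overline{B_{x,r}})>0$, and define $h$ and $\ell=\ell(r)$ by
\[
\delta h^d=4\binom ndm(r),\qquad\ell=\frac{2\sqrt n\,h}{\kappa}.
\]
Suppose that $2\ell<r$. Choose $\chi\in C_c^\infty(B_{x,r};[0,1])$ with $\chi=1$ on $B_{x,r-\ell}$ and $|\nabla\chi|\le2/\ell$. For $Z=V_j$, the functions $g_I$ of Theorem \ref{grid} take values in $\Sigma$ by the area formula, and $2M<\delta h^d$ for large $j$. Hence
\[
\|V_j\|(B_{x,r-\ell})\le C\big(\e_j+\|V_j\|(\overline{B_{x,r}})-\|V_j\|(B_{x,r-\ell})\big).
\]
Letting $j\to\infty$, we get
\begin{equation}\label{decay}
m(r-2\ell(r))\le\vartheta\,m(r),\qquad\vartheta=\frac C{C+1}<1 .
\end{equation}
Assume now that $m(r)\le c\,\delta r^d$, with $c$ so small that $2\ell(r)<(1-\vartheta^{1/d})r/2$. Set $r_0=r$ and $r_{i+1}=r_i-2\ell(r_i)$. By induction, \eqref{decay} gives $m(r_i)\le\vartheta^im(r)$, $\ell(r_i)\le\vartheta^{i/d}\ell(r)$ and $r_i>r/2$ for all $i$. Then $m(r/2)=0$, a contradiction. So $m(r)>c\,\delta r^d$, and the bound for open balls follows by approximating $r$ from below.

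\subsection{Multiplicities of the limiting varifold}\label{s:blow}
We prove (c) and (d). Disintegrate $V=\|V\|\otimes V_x$. For a varifold $Z$, let $Z^{x,r}$ be its push-forward by $v\mapsto(v-x)/r$. By (a) and the differentiation theorem, for $\|V\|$-a.e.\ $x\in K$ we have
\[
V^{x,r}\rightharpoonup\HH^d\res S\otimes\sigma_x\quad\text{as }r\to0,\qquad S=T_xK,\quad\sigma_x=\Theta^d(x,V)V_x\ne0 .
\]
Let $r_k\to0$, and let $j_k$ be any indices which are large enough in terms of $r_k$. By Lemma \ref{almost}, Theorem \ref{integrality} applies to $Z_k=V_{j_k}^{x,r_k}$, with $F_k(v,T)=F(x+r_kv,T)$ and errors $r_k^{-d}\e_{j_k}\to0$. It follows that
\[
q(x):=\frac1{F(x,S)}\int F(x,T)\,d\sigma_x(T)\in\Sigma .
\]
With this multiplicity, $W$ and $V\res G(K)$ have the same energy on every Borel set. This is (c). Under (P), the minimizer $\sigma_x/q(x)$ must be $\delta_S$, which is (d).

Since $r_k$ and the large indices $j_k$ were arbitrary, Theorem \ref{integrality} also gives
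\begin{equation}\label{double}
\limsup_{r\to0}\ \limsup_{j\to\infty}\int_{B_1^S}\big|\theta^p_{V_j^{x,r}}-q(x)\big|\,d\HH^d\le\omega_d(q_p-q(x)),
\end{equation}
and the right-hand side can be made arbitrarily small by the choice of $p\in\Pi(S)$.

\subsection{Minimality of the limiting varifold}
We prove (e). By (b) and (c), $\FF(W,\cdot)=\FF(V,\cdot)$ in $U$. Hence $\conc(W)\cap U=K$ and $\FF(W)\le\FF(V)\le m_0$. Let $\varphi\in\DD(B)$ with $B\subset\subset U$. Enlarging $B$, we may assume that $\|V\|(\partial B)=0$. Fix $\e>0$.

We claim that, for $\|V\|$-a.e.\ $x\in B$ and every small enough ball $B'$ centred at $x$, there is $\psi\in\DD(B')$ such that
\begin{equation}\label{local}
\limsup_{j\to\infty}\int_{G(B')}F^{\varphi\circ\psi}\,dV_j\le\int_{G(B')}F^\varphi\,dW+\e\|V\|(B').
\end{equation}
Almost every $x$ has the following properties. It is a point as in Section \ref{s:blow}. It lies on a $C^1$ submanifold $M$ with $T_xM=S$. It is a Lebesgue point of the bounded function $f(v)=F^\varphi(v,T_vM)$ on $M$. Finally, the measure $A\mapsto\int_{G(A)}F^\varphi dW$ has density $q(x)f(x)$ at $x$.

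Fix such a point, $p\in\Pi(S)$ and $s<1/4$, and put $R=1+4s$. As $r\to0$, the manifolds $(M-x)/r$ converge to $S$ locally in $C^1$. Cutting off their graph functions, we obtain $C^1$ maps $\Xi_r$ which send $B^S_1$ into $(M-x)/r$, with $\Xi_r-\Id$ compactly supported in $B_R$ and tending to $0$ in $C^1$. By \eqref{monotone}, $\Xi_r\in\DD(B_R)$ for small $r$. Define $\psi\in\DD(B_{x,Rr})$ by
\[
\psi(x+rv)=x+r\,\Xi_r(\Phi_{1,s}(v)).
\]
The functions $f_r(y)=f(x+r\Xi_r(y))\,J_SD\Xi_r(y)$ are bounded by $C_1=2^d\Lambda(\Lip\varphi)^d$ and converge to $f(x)$ in $L^1(B_1^S)$. By the area formula,
\[
r^{-d}\int_{G(B_{x,Rr})}F^{\varphi\circ\psi}dV_j\le\int_{B_1^S}\theta^p_{V_j^{x,r}}\,f_r\,d\HH^d+C(p)C_1\|V_j^{x,r}\|(B_R\setminus E_{1,s}).
\]
By \eqref{double}, the upper limit of the right-hand side, first in $j$ and then in $r$, is at most
\[
\omega_dq(x)f(x)+C_1\omega_d(q_p-q(x))+C(p)C_1\Theta^d(x,V)\,s .
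\]
Choose first $p$ and then $s$ so that the last two terms add up to less than $\e\omega_d\Theta^d(x,V)$. This proves \eqref{local} with $B'=B_{x,Rr}$.

By the Vitali--Besicovitch covering theorem, finitely many such balls cover $B$ up to $\|V\|$-measure $\e$. They can be taken with disjoint closures contained in $B$ and with $\|V\|$-null boundaries. Let $\psi$ be the composition of the corresponding maps. Then $\varphi\circ\psi\in\DD(B)$, and $F^{\varphi\circ\psi}\le C_1$ outside the balls. Lemma \ref{almost} and \eqref{local} give
\[
\FF(W,B)=\lim_j\FF(V_j,B)\le\int_{G(B)}F^\varphi dW+\e\big(\|V\|(B)+C_1\big).
\]
Letting $\e\to0$ concludes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{converse}}\label{s:converse}

Here $F$ is autonomous. We may assume $d<n$, since otherwise (P) is trivially true.

\subsection{Polyhedral good classes}
By a \emph{cocycle} we mean an additive map $c$, from the group of integral polyhedral $d$-currents in $\R^n$ to $\Z$, which vanishes on cycles. A \emph{weighted complex} $\WW$ is a finite family of $d$-simplices $\Delta_i$, possibly overlapping, with weights $w_i>0$. It defines a rectifiable varifold, still denoted by $\WW$. If $T_i$ is the direction of $\Delta_i$, we set
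\[
\mathbf g(\WW)=\sum_iw_i\HH^d(\Delta_i)\delta_{T_i},\qquad|c|(\WW)=\sum_iw_i|c(\Delta_i)| .
\]
Thus $\FF(\WW)=\int F\,d\mathbf g(\WW)$. We say that $\WW$ \emph{$q$-spans} a $d$-dimensional cube $Q$ if
\[
|c|(\WW)\ge q\qquad\text{for every cocycle $c$ with }c(Q)\ne0 .
\]
For example, a triangulation of $Q$ with weights $q$ does so. By the triangle inequality, the property is preserved under subdivision.

Let $Q\subset S$ be a unit cube and let $H$ be its relative boundary. Denote by $\PP_\R(Q)$ the class of varifolds of complexes which $1$-span $Q$. For an integer $q\ge1$, denote by $\PP_q(Q)$ the class of varifolds of complexes with integer weights which $q$-span $Q$.

\begin{lemma}\label{classes}
\begin{itemize}
\item[(i)] $\PP_\R(Q)$ and $\PP_q(Q)$ are good classes.
\item[(ii)] If $\WW$ $q$-spans $Q$, then $\mathbf g(\WW)/q\in\MM_S$.
\item[(iii)] If $(\WW_j)$ is minimizing in one of these classes and $\mathbf g(\WW_j)\rightharpoonup\sigma$, then another minimizing sequence in that class converges to $\HH^d\res Q\otimes\sigma$.
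\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\conc(\WW)=\bigcup_i\Delta_i$ is closed. Let $B\subset\subset U$ be a ball. Let $f:\R^n\to\R^n$ be continuous and piecewise affine, with $f=\Id$ outside $B$ and $f(B)\subseteq B$. For every cocycle $c$, the map $c\circ f_\#$ is a cocycle, and it has the same value on $Q$ because $f_\#Q-Q$ is a cycle. Subdivide $\WW$ so that $f$ is affine on its simplices, and discard the degenerate images. We see that $f_\#\WW$ belongs to the same class as $\WW$, and it agrees with $\WW$ outside $\overline B$.

It remains to approximate $\FF(\varphi_\#\WW)$, for $\varphi\in\DD(B)$, by such numbers $\FF(f_\#\WW)$. Let $u=\varphi-\Id$ and $u_t=(1-t/|u|)_+u$ for $t>0$. Then $u_t$ has compact support in $B$ and $\Lip u_t\le\Lip u$. As $\varphi(B)\subseteq\overline B$, the map $\Id+u_t$ sends $B$ into $B$. As $t\to0$, $u_t\to u$ uniformly, and the tangential differentials converge a.e.\ on each $\Delta_i$. So the energies converge, and we may replace $\varphi$ by $\Id+u_t$.

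Now triangulate a large cube containing $\overline B$ so that every $\Delta_i$ is a union of faces. Take subdivisions with mesh tending to zero and uniformly nondegenerate simplices, and let $f$ interpolate $\varphi$ at the vertices. For small mesh $f$ is as above. The maps $f$ are equi-Lipschitz and converge uniformly to $\varphi$. By Rademacher's theorem, their tangential differentials converge a.e.\ on each $\Delta_i$. Hence $\FF(f_\#\WW)\to\FF(\varphi_\#\WW)$.

(ii) Let $p\in\Pi(S)$ and identify $S$ with $\R^d$. For $y\in S$ and a polyhedral current $P$, the multiplicity of $p_\#P$ at $y+(t,t^2,\dots,t^d)$ is constant for small $t>0$. Call it $c_y(P)$. Then $c_y$ is a cocycle, because a compactly supported $d$-cycle in $S$ vanishes. Testing with $c_y$ gives $\sum_iw_i\mathbf 1_{p(\Delta_i)}(y)\ge q$ for a.e.\ $y\in Q$. Integrating, we get $\int J_Tp\,d\mathbf g(\WW)\ge q$.

(iii) Divide $Q$ into $N^d$ equal cubes $Q_i$, and take the union of the images of $\WW_j$ under the homotheties from $Q$ to the $Q_i$, with unchanged weights. If $c(Q)\ne0$, then $c(Q_i)\ne0$ for some $i$. So the new complex is in the same class. It has the same measure $\mathbf g$, and it converges to $\HH^d\res Q\otimes\mathbf g(\WW_j)$ as $N\to\infty$. A diagonal argument concludes the proof.
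\end{proof}

\subsection{Construction of the competitors}

\begin{lemma}\label{realize}
For every $\sigma\in\MM_S$ there are weighted complexes $\WW_j$ which $1$-span $Q$ and satisfy $\mathbf g(\WW_j)\rightharpoonup\sigma$.
\end{lemma}

\begin{proof}
We may take $S=\R^d\times\{0\}$ and $Q=[0,1]^d\times\{0\}$. Approximate $\sigma$ by a finite sum of masses at rational planes, and add a small mass at each coordinate plane to restore \eqref{covector}. This reduces the proof to the case $\sigma=\sum_kb_k\delta_{T_k}$, a finite sum with rational $T_k$. Let $v_k$ be the volume of the torus $T_k/(T_k\cap\Z^n)$.

Cut $\R^n$ by finitely many families of hyperplanes $\{\langle w,x\rangle\in\Z\}$, with $w\in\Z^n$, and subdivide barycentrically. For a suitable choice this gives a $\Z^n$-periodic triangulation $\mathcal T$ in which the sets $T_k+\Z^n$ and all faces of the unit lattice cubes are subcomplexes.

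\emph{Step 1: the complexes.} Fix $\e\in(0,1)$ and an integer $L\ge3$. Let $Q_L=LQ$ and $O=(0,L)^d\times(0,1)^{n-d}$. For $N\ge1$, let $\WW_N$ be the union of the following three families.
\begin{itemize}
\item $\WW^1_N$ contains, for each $k$, the $d$-simplices of $\mathcal T/N$ lying in $\overline O\cap(T_k+\Z^n/N)$, with weight $b_kN^{d-n}/v_k$.
\item $\WW^2_N$ contains all $d$-simplices of $\mathcal T/N$ lying in $\overline O$, with weight $\e N^{d-n}$.
\item $\WW^3_N$ contains, for each $z\in N^{-1}\Z^{n-d}\cap[0,1)^{n-d}$, the $d$-simplices of $\mathcal T/N$ in the frame $([0,L]^d\setminus(1,L-1)^d)\times\{z\}$. For $z\ne0$ it also contains a triangulation of the strip $\partial[0,L]^d\times[0,z]$, where $[0,z]$ is a segment. All weights are $N^{d-n}$.
\end{itemize}
As $N\to\infty$ we have $\mathbf g(\WW_N^1)\rightharpoonup L^d\sigma$. The masses of $\WW_N^2$ and $\WW_N^3$ are at most $C\e L^d$ and $CL^{d-1}$, with $C$ depending only on $\mathcal T$. We claim that
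\begin{equation}\label{cut}
\liminf_{N\to\infty}|c_N|(\WW_N)\ge1\qquad\text{for all cocycles $c_N$ with }c_N(Q_L)\ne0 .
\end{equation}
Granting this, for large $N$ the complex $\WW_N$ with weights divided by $1-\e$ $1$-spans $Q_L$. Rescaling space by $1/L$, and taking $\e$ small, $L$ large and then $N$ large, proves the lemma.

To prove \eqref{cut}, we may assume that $c_N(Q_L)\ge1$ and that $|c_N|(\WW^i_N)\to a_i<\infty$ for $i=1,2,3$, along a subsequence.

\emph{Step 2: the limit of the cocycles.} For an oriented $d$-simplex $\tau$ of $\mathcal T$, consider the signed measure
\[
\mu_N^\tau=N^{d-n}\sum_{w\in\Z^n}c_N\Big(\frac{\tau+w}N\Big)\delta_{w/N}.
\]
Since $a_2<\infty$, these measures are locally bounded in $O$. Along a subsequence they converge in $O$ to measures $\mu^\tau$, and $\mu^{\tau+w}=\mu^\tau$ for $w\in\Z^n$. For $\zeta\in C_c^\infty(O)$, the map $\tau\mapsto\mu^\tau(\zeta)$ is thus a real cellular cocycle on the torus $\R^n/\Z^n$. Its cohomology class is represented by a unique constant $d$-form $\alpha(\zeta)$. Evaluating the class on subtori, we obtain
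\begin{equation}\label{tori}
v_k\,\alpha(\xi_{T_k})=\sum_{\tau\subset T_k\bmod\Z^n}\mu^\tau,\qquad\alpha(\xi_S)=\sum_{\tau\subset S\bmod\Z^n}\mu^\tau,
\end{equation}
with coherent orientations. The second formula holds for every coordinate plane. In particular $\alpha$ is a Radon measure on $O$ with values in $d$-covectors.

The key point is that $d\alpha/d|\alpha|$ is \emph{simple} $|\alpha|$-a.e. To see this, let $\tau^*$ be the oriented $(n-d)$-cell dual to $\tau$, and consider the currents
\[
\Gamma_N=\sum_{\tau}c_N(\tau/N)\,[\![\tau^*/N]\!],
\]
where $\tau$ runs over the $d$-simplices of $\mathcal T$. They have integer multiplicity. They are cycles because $c_N$ is a cocycle, and their masses are locally equibounded in $O$ because $a_2<\infty$. For a constant $(n-d)$-form $\beta$ and $\zeta\in C_c^\infty(O)$,
\[
\lim_N\Gamma_N(\zeta\beta)=\sum_{\tau\bmod\Z^n}\mu^\tau(\zeta)\int_{\tau^*}\beta=\pm\int_{\R^n/\Z^n}\alpha(\zeta)\wedge\beta .
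\]
The last equality is Poincar\'e duality on the torus, and the sign depends only on $n$ and $d$. So $\Gamma_N$ converges, up to sign, to the Hodge dual of $\alpha$. By Theorem \ref{closure} this current is rectifiable. Its orienting vector is therefore simple, and so is $d\alpha/d|\alpha|$.

We may now apply \eqref{covector} pointwise to $d\alpha/d|\alpha|$. Together with \eqref{tori} and the lower semicontinuity of the total variation, this gives
\begin{equation}\label{a1}
a_1\ge\sum_kb_k\,|\alpha(\xi_{T_k})|(O)\ge|\alpha(\xi_S)|(O).
\end{equation}

\emph{Step 3: the horizontal slices.} Let $\zeta(y,z)=\zeta_1(y)\zeta_2(z)\in C_c^\infty(O)$, with $0\le\zeta_1,\zeta_2\le1$ and $\zeta_1=1$ on $[1,L-1]^d$. For a lattice point $z$ as above, let $s_N(z)$ be the sum of $|c_N|$ over the simplices of the corresponding frame and strip. The currents $Q_L+(0,z)$ and $Q_L$ differ by the oriented strip and a cycle. Hence, with $(y_\Delta,z)$ the barycentre of $\Delta$,
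\[
\sum_{\Delta\in\mathcal T/N,\ \Delta\subset Q_L+(0,z)}\zeta_1(y_\Delta)\,c_N(\Delta)\ge c_N(Q_L)-s_N(z)\ge1-s_N(z).
\]
Multiply by $N^{d-n}\zeta_2(z)$, sum over $z$ and let $N\to\infty$. By \eqref{tori},
\[
\int\zeta\,d\alpha(\xi_S)\ge\int\zeta_2\,dz-a_3 .
\]
Letting $\zeta_2\uparrow1$ and using \eqref{a1}, we conclude that $a_1+a_3\ge1$. This proves \eqref{cut}.
\end{proof}

\subsection{Conclusion}
Suppose that (P) fails. Then, for some $S$, there is a minimizer $\sigma\ne\delta_S$ on $\MM_S$. It is not a multiple of $\delta_S$. By Lemma \ref{classes}(ii), the complexes given by Lemma \ref{realize} form a minimizing sequence in $\PP_\R(Q)$. By Lemma \ref{classes}(iii), $V=\HH^d\res Q\otimes\sigma$ is the limit of a minimizing sequence. It is carried by $K=Q\setminus H$ and it is not rectifiable. This proves (i).

Suppose that (wP) fails at $S$. Lemma \ref{realize} gives a complex which $1$-spans $Q$ and has energy less than $F(S)$. Increase its weights slightly to rational numbers, and multiply them by a common denominator $q$. This shows that the function
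\[
e(R)=\frac1{F(RS)}\inf_{\PP_q(RQ)}\FF,\qquad R\in SO(n),
\]
satisfies $e(\Id)<q$. It is continuous, because $\PP_q(RQ)=R_\#\PP_q(Q)$ and $F$ is positive and uniformly continuous. If $RS$ is a minimum point of $F$, then $e(R)\ge q$, since all competitors have mass at least $q$. As $SO(n)$ is connected, there is $R$ such that $e(R)<q$ and $e(R)\notin\N$.

By Lemma \ref{classes}, some minimizing sequence in $\PP_q(RQ)$ converges to $V=\HH^d\res RQ\otimes\sigma$, where $\sigma/q\in\MM_{RS}$ and $\int F\,d\sigma=e(R)F(RS)$. If $\sigma=b\,\delta_{RS}$, these two facts would give $q\le b=e(R)$. So $V$ is not rectifiable. A rectifiable varifold with the same energy as $V$ on all Borel subsets of $K$ has multiplicity $e(R)$ there, so it is not integral. This proves (ii). \qed

\section{Examples}\label{s:examples}

In this section $\R^{2d}=\R^d\times\R^d$ has coordinates $(y,z)$. For a $d\times d$ matrix $X$ we put $\xi(X)=(e_1,Xe_1)\wedge\dots\wedge(e_d,Xe_d)$. This $d$-vector spans the graph of $X$. Up to sign, its coordinates are the minors of $X$ of orders $0,\dots,d$.

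\subsection{Two analytic integrands}\label{s:two}
On $G(4,2)$, let $F$ be the sum of the area integrands of the two scalar products with quadratic forms $|y|^2+|z|^2\pm\frac32\langle y,z\rangle$. It satisfies (P) by Remark \ref{r:P}. The function $f(X)=F(\xi(X))$ is invariant under $X\mapsto-X$ and under orthogonal conjugation. Hence its gradient at $\diag(a,-a)$ is a multiple of $\diag(1,-1)$. Since
\[
f(\diag(a,-a))=2\big((1+a^2)^2-\tfrac94a^2\big)^{1/2},
\]
both matrices with $a^2=1/8$ are critical points of $f$. Their graphs $T_\pm$ therefore satisfy $B_F(T_\pm):M=0$ for every $M$ with range in $\{0\}\times\R^2$. So $B_F(T_+)+B_F(T_-)$ has rank at most $2$, and the atomic condition fails.

Convexity on $d$-vectors, even uniform, is not sufficient for Corollary \ref{cor}. Let $\alpha$ be the standard symplectic form of $\R^4$, and consider the Euclidean norm $F(\xi)=(\alpha(\xi)^2+\e^2|\xi|^2)^{1/2}$. Let $\sigma$ be the sum of the Dirac masses at five Lagrangian planes whose $2$-vectors span $\ker\alpha$. Since $\alpha$ is not simple, no nonzero simple covector vanishes on all five. By compactness and \eqref{covector}, $C\sigma\in\MM_S$ for some $C$ and all $S$. But $\int F\,d(C\sigma)=5C\e$, while $F\ge1$ on complex lines. So (wP) fails for small $\e$.

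\subsection{Proof of Proposition \ref{border}}
On $G(2,1)$, the integrand $F=|dy|+|dz|$ satisfies (wP) by \eqref{covector}. Let $Q$ be a unit segment on the diagonal $S$. The monotone staircases joining its endpoints belong to $\PP_1(Q)$ and have energy $F(S)$, which is minimal by Lemma \ref{classes}(ii). Fine uniform staircases converge to a varifold which is not rectifiable. In particular (P) fails.

In the second example, $\delta_S$ is not always the only minimizer, but an irrationality prevents integral varifolds from reaching the other ones.

\emph{Step 1: six planes in $\R^6$.} Choose $t_1<0<t_0<\min\{|t_1|,t_2\}$ such that $t_0^2,t_1^2,t_2^2$ are linearly independent over $\mathbb Q$. The equations $c_1t_1^m+c_2t_2^m=t_0^m$, $m=2,3$, determine $c_1,c_2>0$ with $c_1+c_2<1$ and $|c_1t_1+c_2t_2|<t_0$. Set
\[
c_3=c_4=c_5=\frac{1-c_1-c_2}3,\qquad a=\frac{t_0-c_1t_1-c_2t_2}{c_3}>0 .
\]
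Let $X_i=t_i\Id$ for $i=0,1,2$ and $X_{2+k}=a\,e_k\otimes e_k$ for $k=1,2,3$. Let $T_i$ be the graph of $X_i$ and $\xi_i=\xi(X_i)$. Comparing minors, we see that $\xi_1,\dots,\xi_5$ are linearly independent and that
\begin{equation}\label{relation}
\xi_0=\sum_{i=1}^5c_i\xi_i .
\end{equation}

Their span $Y$ contains no other vector $\xi(X)$. Indeed, let $\xi(X)=\sum_{i\ge1}b_i\xi_i$. Then $\sum b_i=1$ and $X=\diag(x_1,x_2,x_3)$ with $x_1x_2=x_2x_3=x_1x_3$. If these products vanish, the minors of orders $2$ and $3$ give $b_1=b_2=0$, and then $X\in\{X_3,X_4,X_5\}$. Otherwise $X=t\,\Id$. The minors of positive order then determine each $b_i$ as a polynomial in $t$ of degree at most three which vanishes at $0$. So the equation $\sum b_i=1$ has no roots other than $t_0,t_1,t_2$.

\emph{Step 2: the integrand.} For a $3\times3$ matrix $A$, consider the simple covector $\alpha_A=\bigwedge_{k=1}^3d(y+Az)_k$. For a $3$-vector $\xi\ne0$, the function $A\mapsto\alpha_A(\xi)$ is a nontrivial combination of minors of $A$, so it is a nonzero harmonic polynomial. Fix a ball $\mathcal A$ of matrices, centred at $0$, on which $\alpha_A(\xi_i)>1/2$ for all $i$. By the minimum principle,
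\begin{equation}\label{harm}
\xi\ne0\ \text{ and }\ \alpha_A(\xi)\ge0\text{ for all }A\in\mathcal A\quad\Longrightarrow\quad\alpha_0(\xi)>0 .
\end{equation}
Let $\mathcal A'$ be the set of rational matrices in $\mathcal A$. By \eqref{harm}, $\alpha_0$ is an interior point of the convex cone generated by the $\alpha_A$, $A\in\mathcal A'$. For small $\tau>0$, so is
\[
\ell=dy_1\wedge dy_2\wedge dy_3+\tau\,dz_1\wedge dz_2\wedge dz_3 .
\]

Let $\mathcal C$ be the convex cone of functions on simple $3$-vectors generated by the $|\alpha_A|$, $A\in\mathcal A'$. The functions in $\mathcal C-\mathcal C$ which vanish at all $\xi_i$ form a vector space of at most countable dimension. Let $u_m=u_m^+-u_m^-$, with $u^\pm_m\in\mathcal C\setminus\{0\}$, span it. With $v$ ranging over $\{0\}\cup\{|\alpha_A|:A\in\mathcal A'\}$, set
\[
P_{m,v}=(u_m^++v,\,u_m^-+v)\in\R^2,\qquad F_1=\sum_{m,v}\e_{m,v}|P_{m,v}| .
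\]
In a fixed neighbourhood of the $\xi_i$, the nonzero elements of $\mathcal C$ are restrictions of linear forms which are positive there. Choose $\e_{m,v}>0$ so small that the series converges uniformly on $G$ and in $C^1$ near the $\xi_i$. The two components of $P_{m,v}$ agree at each $\xi_i$, so $dF_1(\xi_i)$ is a covector $\ell_1$ independent of $i$. If the $\e_{m,v}$ are small enough, there is $F_2\in\mathcal C$ which equals $\ell-\ell_1$ near the $\xi_i$. Then $F=F_1+F_2$ is a positive continuous integrand. It is $C^1$ near the $\xi_i$, with
\begin{equation}\label{dF}
dF(\xi_i)=\ell,\qquad F(\xi_i)=\ell(\xi_i).
\end{equation}

\emph{Step 3: the minimizers on $\MM_S$.} If $\sigma\in\MM_S$, then $\int u\,d\sigma\ge u(S)$ for all $u\in\mathcal C$, by \eqref{covector}. Hence
\[
\int|P_{m,v}|\,d\sigma\ge\Big|\int P_{m,v}\,d\sigma\Big|\ge|P_{m,v}(S)|,
\]
and $F$ satisfies (wP). By \eqref{relation} and \eqref{dF}, the measure $|\xi_0|^{-1}\sum_{i\ge1}c_i|\xi_i|\delta_{T_i}$ is a minimizer on $\MM_{T_0}$. So (P) fails.

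Let $\sigma\ne\delta_S$ be a minimizer on $\MM_S$. Then the inequalities above are equalities. Thus $\int P_{m,v}\,d\sigma=P_{m,v}(S)$, and $\det(P_{m,v}(T),P_{m,v}(S))=0$ for $T\in\spt\sigma$. Subtracting the same identities for $v=0$, we obtain
\begin{equation}\label{equal}
\int v\,d\sigma=v(S),\qquad u_m(T)\,v(S)=u_m(S)\,v(T).
\end{equation}
Take $T\in\spt\sigma$ with $T\ne S$. The functions $A\mapsto|\alpha_A(\xi_T)|$ and $A\mapsto|\alpha_A(\xi_S)|$ are not proportional on $\mathcal A$, because the polynomials inside are not. Hence $u_m(T)=u_m(S)=0$ for all $m$. On $\mathcal C-\mathcal C$, evaluation at $T$ is therefore a linear combination of the evaluations at the $\xi_i$. That is, $|\alpha_A(\xi_T)|=\alpha_A(\xi)$ on $\mathcal A$ for some $\xi\in Y$. This forces $\xi=\pm\xi_T$, and $T$ is a graph by \eqref{harm}. By Step 1, $T$ is one of the $T_i$. For the same reason $S=T_{i_0}$ for some $i_0$.

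The first identity in \eqref{equal} now expresses $\xi_{i_0}$ as a nontrivial nonnegative combination of the $\xi_i$. Since $\xi_1,\dots,\xi_5$ are independent and all $c_i>0$, this requires $i_0=0$.

\emph{Step 4: integrality.} Consider a minimizing sequence which is integral in $U$, and blow it up as in Section \ref{s:blow}. We obtain $\e_k$-minimal varifolds $Z_k\rightharpoonup\HH^3\res S\otimes\sigma$, integral in $B_3$, such that $\sigma/q$ is a minimizer on $\MM_S$ for some integer $q\ge1$. By Theorem \ref{main}(b), it is enough to show that $\sigma=q\delta_S$. By Step 3 we may assume that
\[
S=T_0,\qquad\sigma=\frac1{|\xi_0|}\sum_{i=0}^5\bar n_i|\xi_i|\,\delta_{T_i},\qquad\sum_{i=0}^5\bar n_i\xi_i=q\,\xi_0 .
\]
In particular $\sum_{i}\bar n_i=q$ and $\sum_{i\le2}\bar n_it_i^2=qt_0^2$.

Let $B'=\{|y|<r\}\subset\R^3$, with $r<1$ and $t_0r<1/2$. Fix disjoint neighbourhoods $G_i$ of the $T_i$. Let $n_{i,k}:B'\to\N$ be the multiplicity of the projection on the $y$-plane of $Z_k\res(B'\times\{|z|<1/2\}\times G_i)$. Then $n_{i,k}\rightharpoonup\bar n_i$ as measures. Put $w_k=\sum_{i\le2}n_{i,k}t_i^2$.

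Take $\chi\in C_c^\infty(\{|z|<1\})$ with $\chi=1$ for $|z|\le1/2$, and $\zeta\in C_c^\infty(B';\R^3)$ with $|D\zeta|\le1$. For small $|t|$, independently of $\zeta$, the map $\varphi(y,z)=(y,z+t\chi(z)\zeta(y))$ belongs to $\DD(B_3)$. Where $|z|<1/2$, \eqref{dF} gives
\[
(F^\varphi-F)((y,z),T_i)=|\xi_i|^{-1}\big(t\tau\cof X_i:D\zeta(y)+o(t)\big).
\]
Here $|\xi_i|^{-1}$ is the Jacobian on $T_i$ of the projection on the $y$-plane. Moreover $\cof X_i=t_i^2\Id$ for $i\le2$, and $\cof X_i=0$ otherwise. Over $B'\times\{|z|<1\}$, the varifolds $Z_k$ concentrate on $\{|z|<1/2\}$ and on the planes $T_i$. The functions $T\mapsto F^\varphi(x,T)$ are equicontinuous, uniformly in $x$ and $\zeta$. Thus \eqref{emin} yields
\[
t\tau\int w_k\dive\zeta\ge-o(t)-o_k(1),
\]
where both errors are uniform in $\zeta$, the first is uniform in $k$, and the second tends to $0$ as $k\to\infty$ for fixed $t$. Letting $k\to\infty$ and then $t\to0^\pm$, we see that Lemma \ref{constancy} applies. Therefore $w_k\to qt_0^2$ in $L^1_{\rm loc}(B')$.

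The numbers $\sum_{i\le2}n_it_i^2$, with $n_i\in\N$, are pairwise distinct and form a discrete set. Hence $n_{0,k}\to q$ in measure, and so $\bar n_0\ge q$. As $\sum_i\bar n_i=q$, we conclude that $\sigma=q\delta_S$. \qed

\subsection{Proof of Proposition \ref{question}}
Let $F\equiv1$. Let $Q$ be a unit $d$-cube with centre $x_0$ and relative boundary $H$. Call a varifold \emph{wild} if its first variation is not a Radon measure in any neighbourhood of $x_0$. Let $\PP$ be the class of wild varifolds of the form
\[
V=Q+\sum_i\Delta_i,
\]
where all terms have multiplicity one and the $d$-simplices $\Delta_i$ converge to $\{x_0\}$ and have finite total area. Then $\conc(V)=Q\cup\bigcup_i\Delta_i$ is closed.

Let $\e>0$. Every open ball $B$ with $x_0\in\overline B$ contains a sequence of disjoint simplices converging to $\{x_0\}$, with total area less than $\e$ and infinite total boundary measure. Their sum $Z_{B,\e}$ is wild. In particular $\PP\ne\emptyset$.

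Now let $V\in\PP$, $B\subset\subset U$ and $\varphi\in\DD(B)$. Since $\varphi$ fixes $H$, the orthogonal projection of $\varphi(Q)$ covers $Q$. Hence
\[
\FF(\varphi_\#V)\ge1+\sum_i\HH^d(\Delta_i\setminus B).
\]
Subdivide each $\Delta_i$ finely and discard the pieces contained in $B$, so that the area remaining in $B$ adds up to less than $\e$. The resulting varifold $V'$ agrees with $V$ outside $B$, and $\FF(V')\le\FF(\varphi_\#V)+\e$. If $V'$ is wild, then $V'\in\PP$. If not, then $x_0\in\overline B$ and $V'+Z_{B,\e}\in\PP$. So $\PP$ is a good class, which proves the first statement.

For the second, take a converging minimizing sequence in the given class $\PP$, and let $W$ be given by Theorem \ref{main} with $\Sigma=\N$. By part (e), $\PP\cup\{W\}$ is a good class and $W$ minimizes $\FF$ in it. Part (e) with $\varphi=\Id+tg$, for vector fields $g$ supported in balls, and a partition of unity show that $W$ is stationary in $U$. \qed

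\begin{thebibliography}{99}

\bibitem{All} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. In \emph{Geometric measure theory and the calculus of variations}, Proc. Sympos. Pure Math. 44, pages 1--28. Amer. Math. Soc., 1986.

\bibitem{Alm} F.~J. Almgren, Jr. Existence and regularity almost everywhere of solutions to elliptic variational problems among surfaces of varying topological type and singularity structure. \emph{Ann. of Math.}, 87:321--391, 1968.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{ADHR} A.~Arroyo-Rabasa, G.~De~Philippis, J.~Hirsch, and F.~Rindler. Dimensional estimates and rectifiability for measures satisfying linear PDE constraints. \emph{Geom. Funct. Anal.}, 29:639--658, 2019.

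\bibitem{BI04} D.~Burago and S.~Ivanov. Gaussian images of surfaces and ellipticity of surface area functionals. \emph{Geom. Funct. Anal.}, 14:469--490, 2004.

\bibitem{BI12} D.~Burago and S.~Ivanov. Minimality of planes in normed spaces. \emph{Geom. Funct. Anal.}, 22:627--638, 2012.

\bibitem{DS} G.~David and S.~Semmes. Uniform rectifiability and quasiminimizing sets of arbitrary codimension. \emph{Mem. Amer. Math. Soc.}, 144(687), 2000.

\bibitem{DGM} C.~De~Lellis, F.~Ghiraldin, and F.~Maggi. A direct approach to Plateau's problem. \emph{J. Eur. Math. Soc.}, 19:2219--2240, 2017.

\bibitem{DDG16} G.~De~Philippis, A.~De~Rosa, and F.~Ghiraldin. A direct approach to Plateau's problem in any codimension. \emph{Adv. Math.}, 288:59--80, 2016.

\bibitem{DDG18} G.~De~Philippis, A.~De~Rosa, and F.~Ghiraldin. Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies. \emph{Comm. Pure Appl. Math.}, 71:1123--1148, 2018.

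\bibitem{DDG20} G.~De~Philippis, A.~De~Rosa, and F.~Ghiraldin. Existence results for minimizers of parametric elliptic functionals. \emph{J. Geom. Anal.}, 30:1450--1465, 2020.

\bibitem{DGPR} G.~De~Philippis, L.~Gennaioli, A.~Pigati, and F.~Rindler. Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality. arXiv:2609.34573, 2026.

\bibitem{DP} G.~De~Philippis and A.~Pigati. Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds. arXiv:2601.10647, 2026.

\bibitem{DR} A.~De~Rosa. Minimization of anisotropic energies in classes of rectifiable varifolds. \emph{SIAM J. Math. Anal.}, 50:162--181, 2018. Numbering as in arXiv:1611.07929.

\bibitem{DK} A.~De~Rosa and S.~Kolasi\'nski. Equivalence of the ellipticity conditions for geometric variational problems. \emph{Comm. Pure Appl. Math.}, 73:2473--2515, 2020.

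\bibitem{DLY} A.~De~Rosa, Y.~Lei, and R.~Young. Construction of fillings with prescribed Gaussian image and applications. arXiv:2401.10858, 2024.

\bibitem{FK} Y.~Fang and S.~Kolasi\'nski. Existence of solutions to a general geometric elliptic variational problem. \emph{Calc. Var. Partial Differential Equations}, 57:91, 2018.

\bibitem{Fed} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{FT} B.~Firester and R.~Tsiamis. The anisotropic Michael--Simon inequality. arXiv:2608.31164, 2026.

\bibitem{Lab} C.~Labourie. Weak limits of quasiminimizing sequences. arXiv:2002.08876, 2020.

\bibitem{Sim} L.~Simon. \emph{Lectures on geometric measure theory}. Proc. Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{Wh} B.~White. The deformation theorem for flat chains. \emph{Acta Math.}, 183:255--271, 1999.

\end{thebibliography}
\end{document}
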